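\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{Main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BC}{\mathbb C} \newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q} \newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F} \newcommand{\BP}{\mathbb P}
\DeclareMathOperator{\PSL}{PSL} \DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL} \DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Extending holonomy across ribbon cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

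\begin{abstract}
We prove a Gerstenhaber--Rothaus theorem for division algebras of prime power degree over any field. We deduce that every closed oriented $3$-manifold has only finitely many predecessors under ribbon $\BZ/2$-homology cobordism among the hyperbolic manifolds whose invariant quaternion algebra does not split.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ and $Y$ be closed, connected, oriented $3$-manifolds. A cobordism $W$ from $N$ to $Y$ is \emph{ribbon} if it is built from $N\times[0,1]$ with $1$-handles and $2$-handles only. It is an \emph{$R$-homology cobordism}, for $R=\BQ$ or $\BZ/2$, if $H_*(W,N;R)=0$. When there is a $W$ with both properties, we call $N$ an \emph{$R$-predecessor} of $Y$. Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} studied this relation as an analogue of Gordon's ribbon concordance of knots \cite{Gordon}. One expects predecessors of $Y$ to be simpler than $Y$, and a basic problem is to decide whether there are only finitely many.

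We solve this problem for hyperbolic predecessors that satisfy an algebraic condition. A closed hyperbolic $3$-manifold $N$ determines a number field $k(N)$ and a quaternion algebra $A(N)$ over it, its \emph{invariant trace field} and \emph{invariant quaternion algebra}. Call $N$ \emph{nonsplit} if $A(N)$ is a division algebra.

\begin{theorem}\label{Main}
Let $Y$ be a closed, connected, oriented $3$-manifold. Up to homeomorphism, only finitely many nonsplit hyperbolic $3$-manifolds are $\BZ/2$-predecessors of $Y$. For each such $N$, the degree $[k(N):\BQ]$ is at most the number of connected components of $\Hom(\pi_1Y,\PSL_2\BC)$.

The same conclusions hold for the hyperbolic $\BQ$-predecessors $N$ of $Y$ such that $A(N)$ ramifies at a real place.
\end{theorem}

There is no assumption on Betti numbers or fibering, so the theorem applies to homology spheres. It comes from the following result on equations over groups. A \emph{system} over a group $G$ is a list of words $r_1,\dots,r_n\in G*F(x_1,\dots,x_n)$, and a \emph{solution} is a choice of values for the $x_i$ making every $r_j$ trivial. The \emph{determinant} of the system is $\det E$, where $E_{ji}$ is the exponent sum of $x_i$ in $r_j$.

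\begin{theorem}\label{Division}
Let $p$ be a prime, and let $D$ be a central division algebra of degree $p^a>1$ over a field $k$. Every system over $D^\times$ with determinant prime to $p$ has a solution in $(D\otimes_kK)^\times$, for some finite extension $K/k$ of degree prime to $p$.
\end{theorem}

For such $K$, the ring $D\otimes_kK$ is again a division algebra.

\subsection*{Remarks} Theorem \ref{Main} falls short of the full finiteness problem. It says nothing about predecessors that are not hyperbolic or whose algebra splits, and for general $\BQ$-homology cobordisms it needs real ramification. Every closed arithmetic hyperbolic $3$-manifold is nonsplit, and its algebra ramifies at a real place unless $k(N)$ is quadratic \cite[Chapter 8]{MR}. The algebras of manifolds obtained by Dehn surgery are studied by Chinburg, Reid and Stover \cite{CRS}.

For knots, Gordon \cite{Gordon} asked whether descending chains of ribbon concordances stabilize, and Baldwin and Sivek \cite{BS} asked whether each knot has finitely many predecessors. Agol and Ren \cite{AR} proved finiteness below a fibered knot, and Baldwin, Hanselman and Sivek \cite{BHS} showed that every knot has finitely many fibered predecessors. For closed manifolds, antisymmetry of the relation is treated in \cite{FMZ}, \cite{Huber} and \cite{Ghanem}, following Agol \cite{Agol}. Minimality and finiteness questions, notably for zero surgeries, are considered in \cite{BB}. Mares, Nozaki and Taniguchi \cite{MNT} have combined simplicial volume with instanton theory to study general homology cobordisms.

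The model for Theorem \ref{Division} is the theorem of Gerstenhaber and Rothaus \cite{GR} that systems with nonzero determinant can be solved in any compact connected Lie group. Its use on ribbon cobordisms goes back to \cite{Gordon}, and is central to \cite{DLVW} and \cite{Agol}. Their proof computes a topological degree. We use a B\'ezout number modulo $p$ instead. This way of replacing topology by algebra is classical: compare Behrend \cite{Behrend}, Lang \cite{Lang} and Pfister \cite{Pfister}, and for polynomial equations in the real quaternions, Eilenberg and Niven \cite{EN}.

\vspace{3mm}
Here is how the argument goes. The fundamental group of a ribbon $\BZ/2$-homology cobordism $W$ is obtained from $\pi_1N$ by adjoining a solution to a system with odd determinant (Section \ref{prelim}). To extend the holonomy of $N$ over $W$, one must solve that system in $\PSL_2\BC$. Such systems can be unsolvable (Section \ref{examples}). One can always solve the homogenized equations by nonzero matrices, but these matrices may be singular.

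If $N$ is nonsplit, the coefficients lie in a division algebra. The B\'ezout number of the homogenized equations is odd, so there is a nonzero solution over an extension of odd degree. There, nonzero elements are still invertible (Section \ref{equations}). Hence the holonomy extends, and $\vol(N)$ is the volume of a representation of $\pi_1Y$. Only finitely many numbers arise in this way, and each is the volume of only finitely many hyperbolic manifolds (Section \ref{proofs}).

\section{Preliminaries}\label{prelim}

We first translate ribbon cobordisms into equations. We then collect what is needed about division algebras, the arithmetic of Kleinian groups and volumes of representations. General references are \cite{GS}, \cite{MR} and \cite{BP}. We identify $\PSL_2\BC$ with $\PGL_2\BC$ throughout.

\subsection{Ribbon cobordisms}\label{ribbon}
Let $W$ be a ribbon $R$-homology cobordism from $N$ to $Y$. Since $\chi(W,N)=0$, it has the same number $n$ of $1$-handles and $2$-handles. These give a presentation
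\begin{equation}\label{presentation}
\pi_1W=\big(\pi_1N*F(x_1,\dots,x_n)\big)\big/\langle\!\langle r_1,\dots,r_n\rangle\!\rangle .
\end{equation}
The matrix of exponent sums represents the cellular boundary map of $(W,N)$. So its determinant is nonzero if $R=\BQ$, and odd if $R=\BZ/2$.

Read from the other end, $W$ is built from $Y\times[0,1]$ with $2$-handles and $3$-handles, so $\pi_1Y\to\pi_1W$ is onto. Also, $[N]=[Y]$ in $H_3(W;\BZ)$.

\subsection{Division algebras}\label{algebras}
Let $D$ be a central division algebra over $k$ of degree $d$, so that $\dim_kD=d^2$. Write $D_K=D\otimes_kK$. The next fact is standard.

\begin{lemma}\label{staysdivision}
If $[K:k]$ is finite and prime to $d$, then $D_K$ is a division algebra.
\end{lemma}
\begin{proof}
By Wedderburn's theorem, $D_K$ is the ring of $r\times r$ matrices over a division algebra, where $r$ divides $d$. A simple $D_K$-module has dimension $[K:k]\,d^2/r$ over $k$. It is also a vector space over $D$, so this number is a multiple of $d^2$. Thus $r$ divides $[K:k]$, and $r=1$.
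\end{proof}

Every $x\in D_K$ satisfies its reduced characteristic polynomial
$$t^d-c_1(x)t^{d-1}+\dots+(-1)^dc_d(x).$$
Here $c_i$ is a homogeneous polynomial of degree $i$ on $D$, defined over $k$, and $x$ is invertible exactly when $c_d(x)\ne0$. Set
$$x^\#=x^{d-1}-c_1(x)x^{d-2}+\dots+(-1)^{d-1}c_{d-1}(x).$$
Then $x\mapsto x^\#$ is a homogeneous polynomial map of degree $d-1$, and $xx^\#=(-1)^{d-1}c_d(x)$. So if $x$ is invertible, $x^\#$ is a nonzero scalar multiple of $x^{-1}$.

\subsection{The quaternion algebra of a hyperbolic manifold}
Let $N$ be a closed oriented hyperbolic $3$-manifold, and let $\rho:\pi_1N\to\PSL_2\BC$ be a holonomy representation compatible with its orientation. Let $\Gamma\subset\SL_2\BC$ be the preimage of $\rho(\pi_1N)$, and let $\Gamma^{(2)}$ be the subgroup generated by the squares in $\Gamma$.

The field $k=k(N)$ is generated by the traces of elements of $\Gamma^{(2)}$, or equivalently by the numbers $(\tr\gamma)^2$ with $\gamma\in\Gamma$. The algebra $A=A(N)$ is the $k$-span of $\Gamma^{(2)}$. By \cite[Chapter 3]{MR}, $k$ is a number field and $A$ is a quaternion algebra over $k$, with $A\otimes_k\BC=M_2(\BC)$. One says $A$ \emph{ramifies at a real place} if $A\otimes_k\BR$ is Hamilton's quaternions for some embedding $k\to\BR$.

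\begin{lemma}\label{inA}
The image of $\rho$ lies in the subgroup $A^\times/k^\times\subset\PGL_2\BC$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma$. As $\pi_1N$ has no element of order two, $\tr\gamma\neq0$. By the Cayley--Hamilton theorem, $(\tr\gamma)\gamma=\gamma^2+1\in A$. This element has nonzero determinant, so it is a unit of $A$, and it has the same image in $\PGL_2\BC$ as $\gamma$.
\end{proof}

\subsection{Volumes of representations}
Signed volumes of geodesic simplices in hyperbolic space define a class $v$ in the third real cohomology of the discrete group $\PSL_2\BC$. A representation $\alpha:\pi_1X\to\PSL_2\BC$ pulls it back to a class $\alpha^*v\in H^3(X;\BR)$. When $X$ is a closed oriented $3$-manifold, the \emph{volume} of $\alpha$ is $\vol(\alpha)=\langle\alpha^*v,[X]\rangle$. The holonomy $\rho$ above has $\vol(\rho)=\vol(N)$.

We will use three known theorems.

\begin{theorem}[Reznikov \cite{Reznikov}, see also \cite{BCG}]\label{constant}
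For a closed oriented $3$-manifold $Y$, the function $\vol$ is constant on each connected component of $\Hom(\pi_1Y,\PSL_2\BC)$.
\end{theorem}

\begin{theorem}[Gromov--Thurston--Goldman, see \cite{Dunfield}]\label{rigidity}
If $M$ is a closed oriented hyperbolic $3$-manifold and $\alpha:\pi_1M\to\PSL_2\BC$ is a representation, then $|\vol(\alpha)|\le\vol(M)$. If equality holds, $\alpha$ is discrete and faithful.
\end{theorem}

Conjugation by an orientation reversing isometry negates volume. So by Mostow rigidity, if $\vol(\alpha)=\vol(M)$ then $\alpha$ is conjugate in $\PSL_2\BC$ to the holonomy of $M$.

\begin{theorem}[J{\o}rgensen--Thurston, see {\cite[Chapter E]{BP}}]\label{JT}
Only finitely many closed orientable hyperbolic $3$-manifolds have any given volume.
\end{theorem}

\section{Examples}\label{examples}

Two short computations show why Theorem \ref{Division} has the hypotheses it does.

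\begin{example}[Split algebras]\label{split}
Let $\zeta=e^{\pi i/6}$ and $\omega=\zeta^2$, so that $\omega+\omega^{-1}=1$. Consider the equation
$$x^2=bxc,\qquad b=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\quad c=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},$$
which has exponent sum one. Suppose $x\in\GL_2\BC$ is a solution with trace $s$. Then $\det x=1$, so $x^2=sx-1$ and
$$\begin{pmatrix}sx_{11}-1&sx_{12}\\ sx_{21}&sx_{22}-1\end{pmatrix}=\begin{pmatrix}\omega x_{11}&\zeta x_{11}+x_{12}\\ x_{21}&\zeta^{-1}x_{21}+\omega^{-1}x_{22}\end{pmatrix}.$$
The upper left entry gives $x_{11}\ne0$. The upper right entry then gives $s\neq1$, and the lower left gives $x_{21}=0$. So $x$ is triangular, and the original equation shows that its diagonal entries are $\omega$ and $\omega^{-1}$. This means $s=1$, a contradiction.

There is no solution in $\PGL_2\BC$ either, since if $x^2=\lambda bxc$ then $x/\lambda$ is an exact solution. Thus Theorem \ref{Division} is false for matrix algebras. The coefficients here have finite order, and we do not know whether the holonomy of a split hyperbolic manifold can fail to extend over a ribbon $\BZ/2$-homology cobordism.
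\end{example}

\begin{example}[Determinant divisible by $p$]
Let $D$ be the rational Hamilton quaternions, and consider the equation $x^2=i$. Suppose it has a solution in $D_K$ with $[K:\BQ]$ odd. The solution commutes with $i$, so it is a primitive eighth root of unity in the field $K(i)$. This is impossible, as $[K(i):\BQ]$ is not divisible by $4$.
\end{example}

\section{Equations over division algebras}\label{equations}

In this section we prove Theorem \ref{Division}. We start with a criterion for multihomogeneous equations to have a solution of degree prime to $p$.

\begin{lemma}\label{coefficient}
Let $q$ be a power of $p$, and let $(m_{ji})$ be an $n\times n$ integer matrix with determinant prime to $p$. Put $L_j=\sum_im_{ji}h_i\in\BZ[h_1,\dots,h_n]$. Then the coefficient of $(h_1\cdots h_n)^{q-1}$ in $(L_1\cdots L_n)^{q-1}$ is prime to $p$.
\end{lemma}
\begin{proof}
Let $B$ be this coefficient, and work in the finite ring
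$$S=\BF_p[h_1,\dots,h_n]/(h_1^q,\dots,h_n^q).$$
Raising to the $q$-th power is additive in $S$, so $L_j^q=0$ for all $j$. There is therefore a ring endomorphism $\phi$ of $S$ with $\phi(h_j)=L_j$. The matrix $(m_{ji})$ is invertible modulo $p$, so $\phi$ is surjective, and hence injective.

The only monomial of degree $n(q-1)$ that is nonzero in $S$ is $\mu=(h_1\cdots h_n)^{q-1}$. Thus $B\mu=\phi(\mu)\neq0$, and $p$ does not divide $B$.
\end{proof}

\begin{prop}\label{bezout}
Let $q>1$ and $(m_{ji})$ be as in Lemma \ref{coefficient}, with all $m_{ji}\ge0$. Let $k$ be any field, and let $x_1,\dots,x_n$ be blocks of $q$ variables each. For each $j=1,\dots,n$, suppose we are given $q-1$ polynomials over $k$ that are homogeneous of degree $m_{ji}$ in $x_i$, for every $i$.

Then over some finite extension $K/k$ of degree prime to $p$, these $n(q-1)$ polynomials have a common zero in which every block $x_i$ is nonzero.
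\end{prop}
\begin{proof}
Let $P=(\BP_k^{q-1})^n$. The polynomials form a section of the vector bundle
$$\mathcal E=\bigoplus_{j=1}^n\mathcal O_P(m_{j1},\dots,m_{jn})^{\oplus(q-1)},$$
whose rank equals $\dim P$. Let $Z\subset P$ be the zero scheme of this section. If $h_i$ is the hyperplane class of the $i$-th factor, the top Chern class of $\mathcal E$ is $(L_1\cdots L_n)^{q-1}$. Its degree is the integer $B$ from the proof of Lemma \ref{coefficient}.

By \cite[Proposition 14.1]{Fulton}, the top Chern class is represented by a zero-cycle supported on $Z$. This holds whatever the dimension of $Z$ is. So there are closed points $z_l\in Z$, with residue fields $k(z_l)$, and integers $a_l$ such that
$$B=\sum_la_l\,[k(z_l):k].$$
Since $B$ is prime to $p$, some $K=k(z_l)$ has degree prime to $p$. Homogeneous coordinates for the corresponding point of $Z(K)$ give the required zero.
\end{proof}

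\begin{proof}[Proof of Theorem \ref{Division}]
Let $d=p^a$ and $q=d^2=\dim_kD$. Let $r_1,\dots,r_n$ be the system and $E$ its matrix of exponent sums. Write each $r_j$ as a product of elements of $D^\times$ and letters $x_i^{\pm1}$. Say that $x_i$ appears $e^+_{ji}$ times and $x_i^{-1}$ appears $e^-_{ji}$ times.

Replace every $x_i^{-1}$ in this product by the polynomial $x_i^\#$ of Section \ref{algebras}. The result is a polynomial map $R_j:D^n\to D$, defined over $k$, that is homogeneous in $x_i$ of degree
$$m_{ji}=e^+_{ji}+(d-1)e^-_{ji}\equiv E_{ji}\pmod p.$$
In particular, $\det(m_{ji})$ is prime to $p$.

Choose $q-1$ linear forms on $D$ whose common kernel is the line of scalars $k\subset D$, and compose them with each $R_j$. Proposition \ref{bezout} applies to the resulting polynomials. It gives an extension $K/k$ of degree prime to $p$ and nonzero elements $y_1,\dots,y_n\in D_K$ with
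$$R_j(y_1,\dots,y_n)\in K\quad\text{for all } j.$$
By Lemma \ref{staysdivision}, each $y_i$ is invertible, so $y_i^\#$ is a nonzero scalar multiple of $y_i^{-1}$. Therefore $\lambda_j=r_j(y_1,\dots,y_n)$ is a scalar. It is nonzero, being a product of units.

It remains to remove the $\lambda_j$. Let $e=\det E$. A polynomial of degree $|e|$ has an irreducible factor of degree prime to $p$. So after $n$ further extensions of degree prime to $p$, we may assume there are $u_j\in K^\times$ with $u_j^e=\lambda_j^{-1}$. Let $E'$ be the adjugate of $E$, so that $EE'=eI$, and set
$$t_i=\prod_lu_l^{E'_{il}},\qquad x_i=t_iy_i.$$
As the $t_i$ are central,
$$r_j(x_1,\dots,x_n)=\lambda_j\prod_it_i^{E_{ji}}=\lambda_ju_j^e=1$$
for every $j$.
\end{proof}

\section{Extending holonomy and the proof of Theorem \ref{Main}}\label{proofs}

Throughout this section, $N$ is a closed oriented hyperbolic $3$-manifold with holonomy $\rho$, and we write $k=k(N)$ and $A=A(N)$. Call a ribbon cobordism $W$ from $N$ to $Y$ \emph{admissible} if either
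\begin{enumerate}
\item $W$ is a $\BZ/2$-homology cobordism and $N$ is nonsplit, or
\item $W$ is a $\BQ$-homology cobordism and $A$ ramifies at a real place.
\end{enumerate}

\begin{prop}\label{extends}
If $W$ is admissible, then $\rho$ extends to a representation $\hat\rho:\pi_1W\to\PSL_2\BC$.
\end{prop}
\begin{proof}
Take the presentation \eqref{presentation}. Using Lemma \ref{inA}, replace each coefficient $g\in\pi_1N$ of each $r_j$ by an element of $A^\times$ representing $\rho(g)$. This gives a system $\tilde r_1,\dots,\tilde r_n$ over $A^\times$ with the same determinant. We claim that there are a finite extension $K/k$ and elements $x_i\in A_K^\times$ for which every $\tilde r_j(x_1,\dots,x_n)$ is a scalar.

In case (1), the determinant is odd and $A$ is a division algebra of degree two. The claim then follows from Theorem \ref{Division}.

In case (2), consider the affine $k$-scheme $V$ whose points are tuples $(x_i,x_i')$ in the algebra such that $x_ix_i'=1$ and each $\tilde r_j$ is a scalar, where $x_i'$ is substituted for $x_i^{-1}$. Choose an embedding $k\to\BR$ at which $A$ ramifies. Then $A_\BR^\times/\BR^\times\cong\SO(3)$. The Gerstenhaber--Rothaus theorem \cite{GR} says that a system with nonzero determinant over a compact connected Lie group has a solution in that group. So $V$ has a real point, and is nonempty. By the Nullstellensatz, it has a point over a finite extension of $k$. This proves the claim.

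Now extend the original inclusion $k\subset\BC$ to an embedding of $K$. It induces a homomorphism $A_K^\times\to\GL_2\BC$ that is the given inclusion on $A^\times$. The images of the $x_i$ in $\PGL_2\BC$, together with $\rho$, satisfy the relations in \eqref{presentation}. They define $\hat\rho$.
\end{proof}

The space $\mathcal R(Y)=\Hom(\pi_1Y,\PGL_2\BC)$ is a complex affine algebraic set defined over $\BQ$. Its connected components are the same in the Zariski and classical topologies. So there are finitely many, and the group $\Aut(\BC)$ of field automorphisms permutes them.

\begin{prop}\label{component}
If there is an admissible cobordism from $N$ to $Y$, then $\mathcal R(Y)$ has a connected component $C$ such that
\begin{enumerate}
\item[(a)] every representation in $C$ has volume $\vol(N)$, and
\item[(b)] every $\sigma\in\Aut(\BC)$ that preserves $C$ fixes $k(N)$ pointwise.
\end{enumerate}
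\end{prop}
\begin{proof}
Let $\hat\rho$ be as in Proposition \ref{extends}, let $\alpha$ be its restriction to $\pi_1Y$, and let $C$ be the component containing $\alpha$. For any $\sigma\in\Aut(\BC)$, the representation $\sigma\circ\hat\rho$ of $\pi_1W$ restricts to $\sigma\circ\rho$ and $\sigma\circ\alpha$. Since $[N]=[Y]$ in $H_3(W;\BZ)$,
\begin{equation}\label{samevolume}
\vol(\sigma\circ\alpha)=\vol(\sigma\circ\rho).
\end{equation}
Taking $\sigma$ to be the identity gives $\vol(\alpha)=\vol(N)$. Part (a) follows from Theorem \ref{constant}.

Suppose next that $\sigma$ preserves $C$. By (a) and \eqref{samevolume}, we have $\vol(\sigma\circ\rho)=\vol(N)$. Theorem \ref{rigidity} and the comment after it show that $\sigma\circ\rho$ is conjugate to $\rho$ in $\PSL_2\BC$. So $\sigma$ fixes the squared trace of every element of $\rho(\pi_1N)$, and these numbers generate $k(N)$.
\end{proof}

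We restate the main theorem before proving it.

\begin{mainagain}
Let $Y$ be a closed, connected, oriented $3$-manifold. Up to homeomorphism, only finitely many closed hyperbolic $3$-manifolds $N$ have an admissible cobordism to $Y$. For each of them, $[k(N):\BQ]$ is at most the number of connected components of $\mathcal R(Y)$.
\end{mainagain}
\begin{proof}
Let $c$ be the number of components. By Proposition \ref{component}(a), there are at most $c$ possibilities for $\vol(N)$. By Theorem \ref{JT}, each is realized by finitely many manifolds.

Given $N$, let $C$ be the component from Proposition \ref{component}. Its stabilizer in $\Aut(\BC)$ has index at most $c$. By part (b), this stabilizer lies in the pointwise stabilizer of $k(N)$, which has index $[k(N):\BQ]$. Hence $[k(N):\BQ]\le c$.
\end{proof}

When $Y$ is itself hyperbolic, the extension $\hat\rho$ also gives a rigidity statement.

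\begin{corollary}\label{rigid}
Suppose there is an admissible cobordism from $N$ to a hyperbolic manifold $Y$ that is not homeomorphic to $N$. Then $\pi_1Y$ has an unfaithful representation of volume $\vol(N)$, and $\vol(N)<\vol(Y)$.
\end{corollary}
\begin{proof}
Let $W$ be the cobordism and let $\alpha$ be as above, so that $\vol(\alpha)=\vol(N)$. By Theorem \ref{rigidity}, it is enough to show that $\alpha$ is unfaithful.

Suppose it is faithful. Then the surjection $\pi_1Y\to\pi_1W$ is an isomorphism. Since $Y$ is aspherical, its inverse is induced by a map $W\to Y$ whose restriction to $Y$ is homotopic to the identity. The restriction $f:N\to Y$ has degree one, because $[N]=[Y]$ in $W$, so $f_*$ is surjective on fundamental groups. It is also injective, since the faithful representation $\rho$ factors through $\pi_1W$. By Mostow rigidity $N$ is homeomorphic to $Y$, contrary to assumption.
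\end{proof}

\begin{corollary}
Let $N_1,N_2,\dots$ be nonsplit closed hyperbolic $3$-manifolds, and suppose that each $N_{i+1}$ is a $\BZ/2$-predecessor of $N_i$. Then all but finitely many of the $N_i$ are homeomorphic to one another.
\end{corollary}
\begin{proof}
Stacking the cobordisms shows that each $N_i$ is a $\BZ/2$-predecessor of $N_1$. By Theorem \ref{Main}, the volumes $\vol(N_i)$ take finitely many values. By Corollary \ref{rigid}, the volume drops strictly each time the homeomorphism type changes.
\end{proof}

\end{document}
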